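# Motivating Effort with Information: A Proof from a Single Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu (2025) determines how a principal should disclose the quality of a task to an agent who may quit at any time. Depending on the environment and on who is more patient, the best policy is static, delayed, gradual or Poisson. We give one short proof of all these results. The agent's continuum of incentive constraints implies a single linear inequality, which discounts his payoffs at the smaller of the two players' rates. Each of Liu's policies is a threshold rule that makes this inequality bind, so a pointwise comparison shows that it is optimal. The equality case tells us when dynamic disclosure is strictly valuable.

**Keywords:** Dynamic information design, obedience constraints, delayed disclosure

## 1 Introduction

A principal who cannot pay for effort can still obtain it by choosing when to deliver bad news. Her difficulty is that the agent may leave at any moment, so she faces one incentive constraint for every date. This paper asks how many of those constraints a proof of optimality has to handle.

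Think of a manager who knows whether a prototype is worth building, and an engineer who does not. The manager wants it built either way. The engineer gains from a good project and loses from a bad one. In effect, his gains give the manager a budget, which she spends on keeping him at work on bad projects.

Liu (2025) solves this problem in the three environments of Table 1. He concludes that dynamic disclosure is strictly valuable when the principal is less patient than the agent, or when an uninformed agent grows pessimistic. We prove all five of his propositions, and this conclusion, under his assumptions.

| Environment | Patient principal | Impatient principal | Liu (2025) | Here |
|---|---|---|---|---|
| Binary, stationary | Static | Maximally delayed | Prop. 1 | Prop. 1 |
| Binary, pessimistic | Poisson | Maximally delayed | Prop. 5 | Prop. 1 |
| General, stationary | Static | Gradual | Props. 2–4 | Prop. 2 |

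*Table 1: The optimal policies and where they are established.*

Our argument makes the manager's budget precise. Suppose the agent is willing to continue at every date. Then his remaining payoff stays nonnegative when it is discounted at a lower rate. We impose this one inequality, at the smaller of the two discount rates, from the date at which an uninformed agent would quit. With only one constraint, the principal should buy effort wherever its price is below a threshold. Every entry of Table 1 has this form.

The saving is largest in the pessimistic case, which is the main technical result of Liu (2025). His proof first removes high priors by a perturbation argument, and then rewrites all the interim constraints in a new variable. It integrates by parts twice for a patient principal. For an impatient one it uses Jensen's inequality, the derivatives of two auxiliary functions and l'Hôpital's rule. We need one exchange of integrals and the sign of the agent's flow payoff, and the same lines cover the binary stationary case. We also need no preliminary restriction to deterministic policies, or to policies that never stop a good project.

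### 1.1 Related Literature

The model, the policies and the optimality results are due to Liu (2025), and our comparisons refer to the December 2025 version. Only the proof is new. We take from that paper the cost ratio $u$ and the role of the uninformed quitting date. For general stationary rewards, Liu already maximizes a Lagrangian quality by quality, and he observes that being asked to continue is good news. Our proof uses both ideas.

The static benchmark comes from Kamenica and Gentzkow (2011). Ely and Szydlowski (2020) study delayed disclosure as an incentive and relate it to preferences over time lotteries. Smolin (2021) studies evaluations of an agent who decides when to quit. The contrast between deterministic and exponential timing also appears in Saeedi, Shen and Shourideh (2024) and in Ball and Knoepfle (2023).

Our tools are classical. Koh, Sanguanmoo and Zhong (2024) develop a general duality theory with a multiplier on each date's obedience constraint, and Saeedi, Shen and Shourideh (2024) use such multipliers as well. In their language, we apply weak duality with an explicit multiplier: an atom plus an exponential density. Lemma 2 is a form of Abel summation. The idea behind it is familiar from capital budgeting (Arrow and Levhari, 1969), and Li and Lin (2026, Proposition 4) note that obedience survives an increase in a receiver's patience. Lemma 3 is the argument of Neyman and Pearson (1933). We prove all three of our lemmas from scratch.

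Section 2 sets up the model and the single constraint. Sections 3 and 4 treat binary and general qualities. Section 5 compares dynamic with static disclosure, and Section 6 concludes. The proofs are collected in Appendix A.

## 2 Model

A task has quality $q\ge0$, drawn from a distribution with finite mean. While the agent works, he pays a flow cost $c>0$, and the task is completed, publicly, at Poisson rate $\lambda_q>0$. Completion ends the game. It pays $q$ to the agent and $b(q)$ to the principal, where $b$ is positive, measurable, bounded and bounded away from zero. The agent discounts at rate $r>0$ and the principal at rate $r_p>0$. The agent can quit at any time and cannot return.

Only the principal observes $q$. She commits to an arbitrary rule for sending messages over time and, as usual, selects among the agent's best responses. *Optimal* always means best among all such rules. In every environment below, $\lambda_q$ takes at most two values, so all our integrals converge absolutely.

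### 2.1 Obedience

Work on an unfinished task yields the expected flow $a(q)$ to the agent and $p(q)$ to the principal. We write $u(q)$ for his loss per unit of her gain:

$$a(q)=\lambda_q q-c,\qquad p(q)=\lambda_q b(q),\qquad u(q)=-\frac{a(q)}{p(q)}.$$

Let $\tau\in[0,\infty]$ be the time at which the agent quits if the task is still unfinished. A *policy* is a distribution of $\tau$ given $q$, and we also denote it by $\tau$. A task survives $t$ units of work with probability $e^{-\lambda_qt}$. Hence the principal's payoff is

$$W(\tau)=\mathbb E\int_0^\tau e^{-(r_p+\lambda_q)t}p(q)\,dt.$$

The agent's expected flow at date $t$, and the part of his ex ante payoff earned after date $s$, are

$$A(t)=\mathbb E\big[e^{-\lambda_qt}a(q)\mathbf 1(t<\tau)\big],\qquad V(s)=\int_s^\infty e^{-rt}A(t)\,dt.$$

**Definition 1.** A policy is *obedient* if $V(s)\ge0$ for all $s\ge0$. It is *individually rational* if $V(0)\ge0$.

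**Lemma 1.** *Every disclosure rule induces an obedient policy. Conversely, suppose a policy is obedient and $a(q)<0$ whenever $\tau<\infty$. Then the principal can induce it by staying silent until $\tau$ and then saying "quit."*

### 2.2 A Single Constraint

Put $R=\min\{r,r_p\}$ and $\delta=r_p-R\ge0$.

**Lemma 2 (Budget).** *For every obedient policy and every $T\ge0$,*

$$B_T(\tau)\equiv\int_T^\infty e^{-Rt}A(t)\,dt\ \ge\ 0. \tag{1}$$

One unit of the principal's discounted payoff, obtained from quality $q$ at a date $t\ge T$, uses up $u(q)e^{\delta t}$ units of this budget. Effort before $T$ is free. She should therefore take all the free effort, and then buy effort only while its price is below a threshold.

**Lemma 3 (Threshold rule).** *Let $\tau$ be obedient. Suppose there are $T\ge0$ and $\theta>0$ such that $B_T(\tau)=0$ and, almost surely,*

$$\tau\ge T,\qquad u(q)e^{\delta t}\le\theta\ \text{ for } T\le t<\tau,\qquad u(q)e^{\delta t}\ge\theta\ \text{ for } t>\tau. \tag{2}$$

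*Then $\tau$ is optimal. Moreover, every optimal policy satisfies (2) with the same $T$ and $\theta$.*

## 3 Binary Case

Let $q=H$ with probability $\mu\in(0,1)$ and $q=L$ otherwise, where $a(H)>0>a(L)$. Put $\gamma=\lambda_H-\lambda_L$. The environment is *stationary* if $\gamma=0$ and *pessimistic* if $\gamma>0$. We treat the two together.

The policies defined in this section never stop quality $H$, so each is described by $S(t)=\mathbb P(\tau>t\mid q=L)$. For such a policy,

$$A(t)=(1-\mu)|a(L)|\,e^{-\lambda_Lt}\big(m(t)-S(t)\big),\qquad\text{where}\quad m(t)=\frac{\mu\,a(H)}{(1-\mu)|a(L)|}\,e^{-\gamma t}. \tag{3}$$

Let $\hat\mu$ be the prior at which $m(0)=1$. If $\gamma=0$ and $\mu\ge\hat\mu$, an uninformed agent never quits. Silence is then optimal, and we set this case aside. In all other cases the date

$$T=\min\{t\ge0:\ m(t)\le1\}$$

is finite, and $0<m<1$ on $(T,\infty)$. Taking $S\equiv1$ in (3) shows that $T$ is when an uninformed agent quits. It is zero exactly when $\mu\le\hat\mu$.

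### 3.1 Static and Poisson Disclosure

**Definition 2.** The policy $S(t)=\min\{1,m(t)\}$ is called

- KG (the Kamenica–Gentzkow policy) if $\gamma=0$;
- IPD (*immediate and Poisson disclosure*) if $\gamma>0$ and $\mu\le\hat\mu$;
- DPD (*delayed Poisson disclosure*) if $\gamma>0$ and $\mu>\hat\mu$.

KG and IPD retain quality $L$ at date zero with probability $m(0)$, which raises the belief of a continuing agent to $\hat\mu$. DPD is silent until $T$. From $T$ onward, all three reveal $L$ at Poisson rate $\gamma$.

### 3.2 Delayed Disclosure

**Definition 3.** MDD (*maximally delayed disclosure*) is the policy $S(t)=\mathbf 1(t<\tilde t)$, where

$$\int_T^{\tilde t}e^{-(r+\lambda_L)t}\,dt=\int_T^\infty e^{-(r+\lambda_L)t}m(t)\,dt. \tag{4}$$

Because $0<m<1$ after $T$, equation (4) has a unique solution $\tilde t\in(T,\infty)$. By (3), the equation says that $V(T)=0$.

For $\mu\le\hat\mu$, then, $\tilde t$ is the delay that leaves the agent a zero ex ante payoff. For $\mu>\hat\mu$, the shifted function $m(T+\cdot)$ is the function $m$ of the prior $\hat\mu$, so $\tilde t$ equals $T$ plus the delay at $\hat\mu$. These are Liu's two definitions of MDD.

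### 3.3 Optimal Information Policy

**Proposition 1.** *Let quality be binary and $\gamma\ge0$.*

1. *For $r_p\le r$, the policy of Definition 2 (KG, IPD or DPD) is optimal.*
2. *For $r_p\ge r$, MDD is optimal.*

For a patient principal, the price of low-quality effort is constant after $T$, so any obedient way of exhausting the budget will do. The first policy spends it exactly as it accrues. For an impatient principal the price rises, and MDD spends the whole budget as early as possible. Liu's Free-Riding Lemma is now a by-product: by (2), no optimal policy stops the agent before $T$.[^1]

[^1]: Liu remarks that the optimistic case $\gamma<0$ reduces to the stationary one. This also follows from (3). Never stopping $H$ weakly raises $W$ and every $V(s)$, so we may assume it. Then $m-S$ is nondecreasing, and the last paragraph of the proof of Proposition 2 shows that obedience is equivalent to $V(0)\ge0$. This condition involves $m$ only through its average with weight $e^{-(r+\lambda_L)t}$. Replacing $m$ by that average gives a stationary problem with the same feasible $S$ and the same ranking of them.

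## 4 General Stationary Case

Now let $\lambda_q\equiv\lambda$, let $q$ have a density with full support on $[0,\infty)$, and suppose $\mathbb E[a(q)]<0$. The ratio $u(q)$ is positive exactly when $q<\bar q\equiv c/\lambda$, and it tends to zero as $q\uparrow\bar q$. We assume that $u$ is nonincreasing on $[0,\bar q)$. This holds when $b$ is nondecreasing, and it is the weaker condition that Liu also allows.

### 4.1 Static Disclosure

The function $y\mapsto\mathbb E[a(q)\mathbf 1(q\ge y)]$ is continuous and strictly increasing on $[0,\bar q]$. It is negative at $0$ and positive at $\bar q$. Let $q^*$ be its zero.

**Definition 4.** KG is the policy with $\tau=0$ for $q<q^*$ and $\tau=\infty$ for $q\ge q^*$.

### 4.2 Cutoff Cascades

**Definition 5.** For $r_p>r$ and $\theta>0$, the *cascade* $\tau_\theta$ is

$$\tau_\theta(q)=\max\Big\{0,\ \frac1{r_p-r}\log\frac{\theta}{u(q)}\Big\}\quad\text{for }q<\bar q,\qquad \tau_\theta(q)=\infty\quad\text{for }q\ge\bar q.$$

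Since $\tau_\theta$ is nondecreasing in $q$, it tells the agent at each date whether quality clears a rising cutoff. This one family contains both of Liu's forms.[^2]

- For $\theta=u(q_0)$, it is *immediate and gradual disclosure* with initial cutoff $q_0$, written IGD$(q_0)$.
- For $\theta=u(0)e^{(r_p-r)t}$ with $t\ge0$, it is *delayed gradual disclosure* starting at date $t$.

A cascade with $V(0)=0$ is called OIGD (*optimal immediate and gradual disclosure*) if $\theta<u(0)$. It is called MDGD (*maximally delayed gradual disclosure*) if $\theta\ge u(0)$.

[^2]: Liu's ratio is a constant multiple of our $u$, which does not change the policies. His formulas invert $u$. If $b$ has jumps, a threshold $\theta<u(0)$ need not be a value of $u$. Definition 5 and our proof cover this case too.

### 4.3 Optimal Information Policy

**Proposition 2.** *Let the environment be stationary with general quality.*

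1. *For $r_p\le r$, KG is optimal.*
2. *For $r_p>r$, exactly one cascade has $V(0)=0$, and it is optimal. It is MDGD when IGD$(0)$ is individually rational, and OIGD otherwise.*

A patient principal faces prices that depend on quality alone, so she keeps the cheapest qualities forever. An impatient principal drops each quality when its rising price reaches the threshold.

## 5 Value of Dynamic Disclosure

A rule is *static* if it sends a message only at date zero. Dynamic disclosure is *strictly valuable* if the optimal payoff exceeds the best payoff from a static rule.

**Proposition 3.**

1. *In either stationary environment, with $\mathbb E[a(q)]<0$, dynamic disclosure is strictly valuable if and only if $r_p>r$.*
2. *In the pessimistic environment, it is strictly valuable for every prior and all discount rates.*

Both parts come from the last sentence of Lemma 3. With an impatient principal, every bad task must eventually be stopped, and KG keeps some of them forever. Under pessimism, a good task must never be stopped, and a static rule can ensure this only by revealing everything.

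## 6 Conclusion

The static, delayed, gradual and Poisson policies of Liu (2025) all solve a problem with one linear constraint. The environment determines the date from which that constraint applies, and relative patience determines whether the price of effort rises over time. We have not addressed the case that Liu leaves open, with a continuum of qualities and quality-dependent completion rates. There the policy that is best under (1) alone need not be obedient.

## References

Arrow, K. J., and D. Levhari (1969). "Uniqueness of the Internal Rate of Return with Variable Life of Investment." *Economic Journal* 79, 560–566.

Ball, I., and J. Knoepfle (2023). "Should the Timing of Inspections be Predictable?" arXiv:2304.01385.

Ely, J. C., and M. Szydlowski (2020). "Moving the Goalposts." *Journal of Political Economy* 128, 468–506.

Kamenica, E., and M. Gentzkow (2011). "Bayesian Persuasion." *American Economic Review* 101, 2590–2615.

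Koh, A., S. Sanguanmoo, and W. Zhong (2024). "Persuasion and Optimal Stopping." arXiv:2406.12278.

Li, C., and T. Lin (2026). "Learning to Design Information." arXiv:2611.05701.

Liu, C. (2025). "Motivating Effort with Information about Future Rewards." arXiv:2110.05643, version of December 28, 2025 (first version October 2021).

Neyman, J., and E. S. Pearson (1933). "On the Problem of the Most Efficient Tests of Statistical Hypotheses." *Philosophical Transactions of the Royal Society A* 231, 289–337.

Saeedi, M., Y. Shen, and A. Shourideh (2024). "Getting the Agent to Wait." arXiv:2407.19127.

Smolin, A. (2021). "Dynamic Evaluation Design." *American Economic Journal: Microeconomics* 13(4), 300–331.

## A Proofs

### A.1 Proofs for Section 2

**Proof of Lemma 1.** Under any rule, the agent can replace $\tau$ by $\min\{\tau,s\}$. This changes his payoff by $-V(s)$, so a best response is obedient.

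For the converse, an agent who hears "quit" knows that his flow is negative, so he stops. Until then he observes only the passage of time. His remaining options are thus the plans $\min\{\tau,s\}$ and mixtures of them. By obedience, none does better than $\tau$. ∎

**Proof of Lemma 2.** For $t\ge T$,

$$e^{-Rt}=e^{-rt}\Big(e^{(r-R)T}+(r-R)\int_T^te^{(r-R)s}\,ds\Big).$$

Multiply by $A(t)$, integrate over $t\ge T$, and exchange the integrals. This is allowed because $A$ is bounded and $R>0$. Since $r\ge R$ and $V\ge0$,

$$B_T(\tau)=e^{(r-R)T}V(T)+(r-R)\int_T^\infty e^{(r-R)s}V(s)\,ds\ \ge\ 0.\qquad∎$$

**Proof of Lemma 3.** By (2), $u(q)>0$ whenever $\tau<\infty$, so the principal can induce $\tau$ by Lemma 1. Define

$$g(t,q)=e^{-(r_p+\lambda_q)t}\,p(q)\Big(1-\mathbf 1(t\ge T)\,\frac{u(q)e^{\delta t}}{\theta}\Big).$$

Let $\tau'$ be induced by any rule. By Lemmas 1 and 2, and because $a=-up$ and $R=r_p-\delta$,

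$$W(\tau')\ \le\ W(\tau')+\frac{B_T(\tau')}{\theta}\ =\ \mathbb E\int_0^{\tau'}g(t,q)\,dt\ \le\ \mathbb E\int_0^\infty\max\{g(t,q),0\}\,dt.$$

The last expression does not depend on the policy. As $g$ is right-continuous in $t$, the second inequality is tight exactly when, almost surely, $g\ge0$ before $\tau'$ and $g\le0$ after it. That is condition (2).

Both inequalities are tight for $\tau$, so $\tau$ is optimal. They must then be tight for every optimal policy, which therefore satisfies (2). ∎

### A.2 Proofs for Section 3

**Proof of Proposition 1.** We apply Lemma 3 with the date $T$ of Section 3. Since $u(H)<0$, the choice $\tau=\infty$ satisfies (2) at $q=H$ for any $\theta>0$.

*Part 1.* Here $\delta=0$. Take $\theta=u(L)$. At $q=L$, condition (2) requires only $\tau\ge T$, which holds because $S=1$ before $T$. By (3), $A\ge0$ everywhere and $A=0$ on $[T,\infty)$. So the policy is obedient and $B_T=0$.

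*Part 2.* Here $R=r$, so $B_T=V(T)=0$ by (4). Take $\theta=u(L)e^{\delta\tilde t}$, so that (2) holds at $q=L$. By (3), $A$ is nonnegative on $[0,T)$, nonpositive on $[T,\tilde t)$, and nonnegative afterward. The first two signs give $V(s)\ge V(T)=0$ for $s\le\tilde t$. The third gives $V(s)\ge0$ for $s\ge\tilde t$. So MDD is obedient. ∎

### A.3 Proofs for Section 4

**Proof of Proposition 2.** We apply Lemma 3 with $T=0$.

*Part 1.* Here $\delta=0$. Take $\theta=u(q^*)>0$. Then $u\ge\theta$ below $q^*$ and $u\le\theta$ above it, which is (2). The definition of $q^*$ gives $A\equiv0$, so KG is obedient and $B_0=0$.

*Part 2.* Here $\delta=r_p-r$ and $B_0=V(0)$. Each $\tau_\theta$ satisfies (2) by construction, and it gives the agent

$$V(0)=\frac{1}{r+\lambda}\,\mathbb E\Big[a(q)\big(1-e^{-(r+\lambda)\tau_\theta(q)}\big)\Big].$$

By dominated convergence, this expectation is continuous in $\theta$. It tends to $\mathbb E[\max\{a(q),0\}]>0$ as $\theta\to0$, and to $\mathbb E[a(q)]<0$ as $\theta\to\infty$. It is strictly decreasing, because a larger $\theta$ delays only qualities with $a(q)<0$ and strictly delays those just below $\bar q$. It therefore has a unique zero $\theta^*$. Moreover, $\theta^*\ge u(0)$ exactly when $\tau_{u(0)}=\text{IGD}(0)$ is individually rational.

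It remains to check that $\tau_{\theta^*}$ is obedient. Only qualities with $a(q)<0$ ever leave, so $e^{\lambda t}A(t)=\mathbb E[a(q)\mathbf 1(t<\tau_{\theta^*})]$ is nondecreasing. If $A(s)\le0$, then $A\le0$ on $[0,s]$, so $V(s)\ge V(0)\ge0$. If $A(s)>0$, then $A>0$ on $[s,\infty)$, so $V(s)>0$. ∎

### A.4 Proofs for Section 5

**Proof of Proposition 3.** *Part 1.* For $r_p\le r$, the static policy KG is optimal. Now let $r_p>r$. After a static message, the agent's expected flow never changes sign, so he quits at once or never. The principal then earns $\mathbb E[p(q)\mathbf 1(\tau=\infty)]/(r_p+\lambda)$. Her ranking of static rules is thus independent of $r_p$, and KG is still the best of them.

But $\delta>0$, so (2) requires every optimal policy to have $\tau<\infty$ whenever $u(q)>0$. KG violates this with positive probability and is not optimal.

*Part 2.* After a static message with posterior $\nu\in(0,1)$, the agent quits at the finite date $T$ computed from the prior $\nu$, whatever the quality. By (2), an optimal policy never stops $H$. The only static candidate is therefore full disclosure. It has $S\equiv0$, so it is strictly worse than MDD, which is obedient whatever $r_p$ is. Hence no static rule is optimal.

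Finally, the principal's payoff after a static message is continuous in $\nu\in[0,1]$, so its concave envelope is attained. A best static rule exists, and it falls strictly short of the optimum. ∎
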